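# Mean curvature flow in null hypersurfaces without curvature assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roesch and Scheuer proved that mean curvature flow in a three-dimensional null hypersurface, started at an outer untrapped sphere enclosing a weakly outer trapped one, converges to a marginally outer trapped surface (MOTS), provided a curvature inequality holds. We remove that inequality, in every dimension and topology, and obtain a necessary and sufficient condition for convergence. We also treat initial surfaces with no sign condition: in any foliation of the region between two barriers, all but finitely many leaves flow to a MOTS, and exceptional leaves can occur. Under the null energy condition, the trapped surface need not lie in the null hypersurface. Finally, in the light cone of a point in any spacetime of dimension at least four, an untrapped surface either converges to a MOTS or contracts to the vertex in finite time.

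## 1. Introduction

### 1.1 Setting

Let $(M,g)$ be a smooth time-oriented Lorentzian manifold of dimension $n+2\ge3$, with Levi-Civita connection $D$. Let $\mathcal N=I\times S$ be a smooth null hypersurface. Here $I$ is an open interval with coordinate $s$, $S$ is a closed connected $n$-manifold, and $k=\partial_s$ is a past-directed null generator. We write $D_kk=\kappa k$ and $K=\langle Dk,\cdot\rangle$. We do not require $\kappa=0$, so every null hypersurface with a closed connected cross-section meeting each generator exactly once has this form.

A *section* is a smooth function $\omega:S\to I$, identified with its graph $\Sigma_\omega$. Inequalities between functions, including strict ones, are meant at every point. Let $\ell_\omega$ be the null normal of $\Sigma_\omega$ with $\langle k,\ell_\omega\rangle=1$, and put
$$\theta[\omega]=-\langle\vec H,\ell_\omega\rangle .$$
The section is *weakly outer trapped* if $\theta\le0$, *weakly outer untrapped* if $\theta\ge0$, and a *MOTS* if $\theta=0$. The flow of [RS] is $\dot x=\langle\vec H,\ell_\omega\rangle k$, that is,
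$$\partial_t\omega=-\theta[\omega].\tag{1.1}$$
It does not depend on the scaling of $k$. A *flow* is a maximal smooth solution of (1.1). It is *confined* if it takes values in a compact interval $J\subset I$.

A MOTS $p$ is *stable* if the principal eigenvalue $\lambda(p)$ of the linearization of $\theta$ at $p$ is nonnegative [AMS].

An *inner barrier* is an upper semicontinuous function $b$ from $S$ to a compact subinterval of $I$ such that $\theta[\phi](z)\le0$ whenever a section $\phi\ge b$ satisfies $\phi(z)=b(z)$. An *outer barrier* is lower semicontinuous, with both inequalities reversed. Every weakly outer trapped section is an inner barrier, and every weakly outer untrapped section is an outer barrier.

### 1.2 Previous results

Roesch and Scheuer [RS, Theorem 1.1] take $S=\mathbb S^2$ and an initial section with $\theta>0$ that encloses a weakly outer trapped section. They prove convergence to a MOTS if $k$ can be scaled so that
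$$\operatorname{Ric}(k,k)-k(2\kappa-\operatorname{tr}K)\ \ge\ |(\operatorname{tr}K-4\kappa)\hat K|+2|\hat\alpha|+\tfrac52|\hat K|^2 .\tag{1.2}$$
Here $\alpha=\langle R_{k\,\cdot}k,\cdot\rangle$, and hats denote trace-free parts. This is a Riccati inequality for the scaling. It has no solution across a region where $|\hat\alpha|$ is large enough compared with $\operatorname{tr}K$ and $\operatorname{Ric}(k,k)$.

The most recent theorem of this kind that I know of is due to Lambert and Scheuer [LS, Theorem 1.2]. It covers all $n\ge2$ and prescribed spacetime mean curvature. It assumes $\operatorname{tr}K>0$, $\operatorname{Ric}(k,k)\ge0$, a pinching condition on $|\hat K|/\operatorname{tr}K$ and $\operatorname{Ric}(k,k)/(\operatorname{tr}K)^2$, and in some cases a bound on the distance between the barriers. In both theorems the initial speed has a sign.

Wolff [W1, W2] described the flow completely in the standard light cones of Minkowski and de Sitter space, where it reduces to two-dimensional Ricci flow. MOTS in null hypersurfaces have been constructed by elliptic methods in particular collapsing spacetimes [An, AHa, AHe]. In spacelike hypersurfaces, existence of MOTS between barriers is due to Andersson–Metzger [AM] and Eichmair [E].

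### 1.3 Results

Fix a Riemannian metric on $S$, with connection $\nabla$. Except in Corollary 4, we make no assumption on curvature.

**Theorem 1 (no interior singularities).** For every compact interval $J\subset I$ and every $m\ge1$ there is a constant $C_m$ such that every smooth solution of (1.1) on $[0,T)$ with values in $J$ satisfies
$$|\nabla^m\omega|\le C_m\min(t,1)^{-m/2}.$$
In particular, confined flows exist for all time.

**Theorem 2 (sharp convergence criterion).** Let $\theta[\omega_0]\ge0$ and $\theta[\omega_0]\not\equiv0$, and let $\omega$ be the flow from $\omega_0$. The following are equivalent.

* (a) There is an inner barrier $b\le\omega_0$.
* (b) The flow is confined.
* (c) The flow exists for all time and converges smoothly to a MOTS $p$.

In this case $p\ge b$ for every inner barrier $b\le\omega_0$, so $p$ is the outermost MOTS enclosed by $\omega_0$. Moreover $p$ is stable. With $\lambda=\lambda(p)$ and $t\ge2$, there are positive constants such that
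$$ce^{-\lambda t}\le\omega-p\le\|\omega-p\|_{C^m}\le c_me^{-\lambda t}\quad\text{if }\lambda>0,\qquad\qquad \omega-p\ge c/t\quad\text{if }\lambda=0 .$$

**Theorem 3 (no sign condition on the initial surface).**

* (a) For every compact interval $J\subset I$ there is $N<\infty$ with the following property. In any family of pairwise disjoint sections whose flows stay in $J$, at most $N$ of the flows fail to converge smoothly to a MOTS. At most countably many fail to converge to a stable MOTS.
* (b) Let $b_-<b_+$ be an inner and an outer barrier. Every flow starting between them stays between them, so (a) applies. The sections whose flows converge to a stable MOTS contain a $C^0$-open, $C^\infty$-dense subset of $\{\omega:b_-<\omega<b_+\}$. In particular, there is a stable MOTS between the barriers.
* (c) For every $m\ge1$ there is an example with $S=\mathbb S^2$, satisfying all hypotheses of [RS, Theorem 1.2], in which $m$ pairwise disjoint sections between the barriers have nonconstant time-periodic flows.

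**Corollary 4 (trapped surfaces outside $\mathcal N$).** Let $M$ be globally hyperbolic, with $\operatorname{Ric}(X,X)\ge0$ for all null $X$. Let $\mathcal B$ be a compact smooth domain in a spacelike Cauchy hypersurface $V$, and assume that $\partial\mathcal B$ has nonpositive outward future null expansion. Suppose that $\mathcal N\subset I^+(V)$ and that some section of $\mathcal N$ lies in $J^+(\mathcal B)$. Then the flow from any section that has $\theta>0$ and is disjoint from $J^+(\mathcal B)$ converges smoothly to a stable MOTS.

We call $\mathcal N$ a *light cone with vertex* $o\in M$ if $I=(0,s_+)$, $S=\mathbb S^n$, and $(s,z)$ is the point $\exp_o(s(z-e_0))$ for small $s$. Here $e_0$ is a future unit timelike vector at $o$, and $\mathbb S^n$ is the unit sphere in $e_0^\perp$.

**Theorem 5 (no trapped surface assumed).** Let $n\ge2$, let $\mathcal N$ be a light cone with vertex $o$, and let $\theta[\omega_0]\ge0$. Then either the flow from $\omega_0$ converges smoothly to a MOTS, or its maximal time $T$ is finite and $\max_S\omega(t)\to0$ as $t\to T$. The second case occurs exactly when $\omega_0$ encloses no weakly outer trapped section.

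**Prescribed expansion.** For any $h\in C^\infty(\mathcal N)$, Theorems 1, 2, 3(a) and 3(b) remain true with $\theta$ replaced by $\theta-h$ throughout, including in the definitions. Indeed, their proofs use only the form (2.2) of the equation. If $\operatorname{tr}K>0$, the choice $h=\varrho/(2\operatorname{tr}K)$ prescribes $\langle\vec H,\vec H\rangle=\varrho$. This gives [LS, Theorem 1.2] without its energy, pinching and distance hypotheses.

**Methods.** Theorem 1 rests on the observation that (1.1) is uniformly parabolic with quadratic gradient growth. Gradient bounds for such equations are classical [LSU], and we include a short proof. Generic convergence for order-preserving semiflows goes back to Hirsch [Hi], Poláčik [P] and Smith–Thieme [ST]. For the finite bound in Theorem 3 we combine Hirsch's limit set dichotomy with a Harnack approach to exponential separation, in the spirit of [HPS]. Corollary 4 is modelled on the spacelike result in [AMMS]. Theorem 5 needs a separate argument, because the equation is singular at the vertex. We make no claim about the asymptotic shape there.

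## 2. The equation and comparison

Let $\gamma_s$, $\ell$ and $\theta_s$ be the metric, null normal and expansion of the constant section $s$. Put $\chi_{ij}=-\langle D_{\partial_i}\partial_j,\ell\rangle$ and $\tau_i=\langle D_{\partial_i}k,\ell\rangle$, and raise indices with $\gamma_s$.

The graph of $\omega$ has tangent vectors $x_i=\partial_i+\omega_ik$, induced metric $\gamma_{ij}(\omega(z),z)$, and null normal
$$\ell_\omega=\ell-\omega^i\partial_i-\tfrac12\omega^i\omega_i\,k .$$
Expanding $D_{x_i}x_j$ and using $[k,\partial_i]=0$ gives
$$\langle D_{x_i}x_j,\ell_\omega\rangle=\nabla^{\gamma_s}_{ij}\omega-\chi_{ij}+\tfrac12\omega^l\omega_lK_{ij}+\omega_i(\tau_j-K_{jl}\omega^l)+\omega_j(\tau_i-K_{il}\omega^l)+\kappa\omega_i\omega_j .$$
Taking the trace,
$$-\theta[\omega]=\Delta_{\gamma_s}\omega-\theta_s+2\tau_i\omega^i-2K_{ij}\omega^i\omega^j+(\tfrac12\operatorname{tr}K+\kappa)\,\omega^i\omega_i ,\tag{2.1}$$
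where all coefficients are evaluated at $s=\omega(z)$. For $n=2$ this is the formula in [RS, §2]. Thus (1.1) has the form
$$\omega_t=F[\omega]:=a^{ij}\nabla_{ij}\omega+P^{ij}\omega_i\omega_j+P^i\omega_i+P.\tag{2.2}$$
The coefficients are smooth functions of $(\omega,z)$ alone, and $a^{ij}=\gamma^{ij}$ is positive definite. Short-time existence and uniqueness are standard.

If $u$ and $v$ are flows, then $w=v-u$ and $\psi=u_t$ solve the linear parabolic equations
$$w_t=\mathcal Aw,\quad \mathcal A=\int_0^1F'[u+\sigma(v-u)]\,d\sigma,\qquad\qquad\psi_t=F'[u]\psi .\tag{2.3}$$
By the strong maximum principle, if $u(0)\le v(0)$ and $u(0)\ne v(0)$, then $u<v$ for $t>0$. Likewise, a weak sign of $u_t$ is preserved, and it becomes strict unless $u_t\equiv0$.

**Lemma 2.1.** If $b$ is an inner barrier and $\omega(0)\ge b$, then $\omega(t)\ge b$ as long as the flow exists. The corresponding statement holds for outer barriers.

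*Proof.* On a compact time interval there is $A$ such that $F[\omega+c]<F[\omega]+Ac$ for all small constants $c>0$. For small $\epsilon>0$, the function $\phi=\omega+\epsilon e^{At}$ therefore satisfies $\phi_t>F[\phi]$.

The set $\{\phi\le b\}$ is compact, by semicontinuity. If it is nonempty, it has a first time $t_0>0$. Then $\phi(t_0)\ge b$, with equality at some point. At that point $\phi_t\le0\le F[\phi]$, a contradiction. Now let $\epsilon\to0$. The proof for outer barriers is symmetric. ∎

Comparison with $\omega\pm\epsilon e^{At}$ also shows that flows depend continuously on their initial data in $C^0$, on compact time intervals.

## 3. Proof of Theorem 1

We use the Krylov–Safonov weak Harnack inequality [Li, Chapter VII] in the following form.

**(WH)** Suppose $\Lambda^{-1}\le(a^{ij})\le\Lambda$ and $R\ge1$. Let $W\ge0$ be smooth, with $W_t\ge a^{ij}\partial_{ij}W$ on $B_{2R\rho}\times(t_0,t_0+4\rho^2)$. Set
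$$Q^-=B_{R\rho}\times(t_0+\rho^2,t_0+2\rho^2),\qquad Q^+=B_{R\rho}\times(t_0+3\rho^2,t_0+4\rho^2).$$
Then
$$\Big(\frac1{|Q^-|}\int_{Q^-}W^\varepsilon\Big)^{1/\varepsilon}\le C\inf_{Q^+}W ,$$
where $\varepsilon,C>0$ depend only on $n,\Lambda,R$.

**Lemma 3.1.** Let $v$ be smooth and bounded on $\mathbb R^n\times(-\infty,0)$. Suppose $|v_t-a^{ij}\partial_{ij}v|\le\Lambda|\partial v|^2$, where $\Lambda^{-1}\le(a^{ij})\le\Lambda$. Then $v$ is constant.

*Proof.* Both functions $e^{\pm\Lambda^2v}$ are subsolutions of $\partial_t-a^{ij}\partial_{ij}$. Hence
$$W_\pm=\sup e^{\pm\Lambda^2v}-e^{\pm\Lambda^2v}$$
are nonnegative supersolutions with infimum zero. Apply (WH) with $R=1$ and $t_0=-4\rho^2$, and let $\rho\to\infty$. The averages of $W_+^\varepsilon$ and $W_-^\varepsilon$ over $Q^-$ both tend to zero. If $v$ were nonconstant, $\max(W_+,W_-)$ would have a positive lower bound, which is a contradiction. ∎

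We also use the following standard fact. If a solution of an equation of the form (2.2) has values in $J$ and bounded gradient on a parabolic cylinder, then all its derivatives are bounded on smaller cylinders with the same top. To see this, note that the lower-order terms are bounded, so the Krylov–Safonov estimate gives a Hölder bound for the solution, and hence for $a^{ij}$. The $W^{2,1}_q$ estimates for large $q$ then give a Hölder bound for the gradient. Schauder estimates give the rest [Li, Chapters IV and VII].

*The case $m=1$.* By time translation, it suffices to bound $t^{1/2}|\nabla\omega|$ for solutions on closed intervals $[0,T']$ with $T'\le1$. Suppose there is no such bound. Then there are solutions $\omega_l$ for which the maximum of this quantity, attained at $(t_l,z_l)$, tends to infinity.

Put $G_l=|\nabla\omega_l|(t_l,z_l)$. Then $G_l\to\infty$ and $t_lG_l^2\to\infty$, and $|\nabla\omega_l|\le2G_l$ for $t\in[t_l/4,t_l]$. Pass to a subsequence along which $z_l$ converges, and in a chart around the limit define
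$$v_l(t,y)=\omega_l(t_l+G_l^{-2}t,\ z_l+G_l^{-1}y).$$
These functions are uniformly bounded, with uniformly bounded gradients, on cylinders that exhaust $\mathbb R^n\times(-\infty,0]$. They satisfy
$$\partial_tv_l=a^{ij}\partial_{ij}v_l+P^{ij}\partial_iv_l\,\partial_jv_l+G_l^{-1}\tilde P^i\partial_iv_l+G_l^{-2}P,$$
where $\tilde P^i$ includes the Christoffel symbols of $\nabla$.

By the fact above, a subsequence converges locally smoothly to a bounded function $v$ with $\partial v(0,0)\ne0$. The limit satisfies the hypothesis of Lemma 3.1, a contradiction.

*The case $m>1$.* Rescale in the same way about any point $(t,z)$, with $G=\min(t,1)^{-1/2}$. The rescaled gradient is bounded by the case $m=1$, so all rescaled derivatives are bounded.

Finally, if a confined flow had a finite maximal time, these bounds would give a smooth limit at that time. Short-time existence would then extend the flow. ∎

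## 4. Ordered flows and the proof of Theorem 2

Fix $J$. In this section all flows take values in $J$, and $\|\cdot\|$ is the supremum norm on $S$. By Theorem 1, a flow that converges pointwise converges smoothly. Its limit $p$ is a MOTS, because $u_t\to F[p]$ and $u$ is bounded.

For $t\ge1$, the equations (2.3) are uniformly parabolic, and all derivatives of their coefficients are bounded. These bounds do not depend on the flows.

**Lemma 4.1.** There are constants $H_m>1$, independent of the flows, with the following property. If $\xi\ge0$ solves one of the equations (2.3) on $[t-1,t]$, where $t\ge2$, then
$$\|\xi(t)\|_{C^m}\le H_m\min_S\xi(t).$$

*Proof.* Since $S$ is compact and connected, the parabolic Harnack inequality gives $\max\xi(t-\frac12)\le C\min\xi(t)$. The maximum principle bounds $\xi$ on $[t-\frac12,t]$ by $C\max\xi(t-\frac12)$. Now apply Schauder estimates. ∎

Let $p$ be a MOTS and $\lambda=\lambda(p)$. The formal adjoint of $-F'[p]$ has a positive eigenfunction $\varphi$ with eigenvalue $\lambda$ [AMS, §4].

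**Lemma 4.2.** Let $u<v$ be flows with $u(t)\to p$, and put $y(t)=\int_S(v-u)\varphi$. For $t\ge2$, $y$ is comparable to $\min(v-u)$ and to each norm $\|v-u\|_{C^m}$, and
$$|y'+\lambda y|\le C\big(\|u-p\|_{C^2}+\|v-p\|_{C^2}\big)\,y,\tag{4.1}$$
where $C$ is independent of $u$ and $v$. If $\lambda<0$, there is $\epsilon(p)>0$ such that whenever $v$ converges, its limit is at least $p+\epsilon(p)$. In particular, if $v$ also converges to $p$, then $p$ is stable.

*Proof.* The comparability follows from Lemma 4.1. We have
$$y'+\lambda y=\int_S\varphi\,(\mathcal A-F'[p])(v-u).$$
The coefficients of $\mathcal A-F'[p]$ are bounded by a constant times $\|u-p\|_{C^2}+\|v-p\|_{C^2}$. This proves (4.1).

Now let $\lambda<0$ and $v\to q$. If $\|q-p\|_{C^2}<|\lambda|/(2C)$, then $y'\ge|\lambda|y/2$ for large $t$. This is impossible, since $y$ is positive and bounded. So $\|q-p\|_{C^2}\ge|\lambda|/(2C)$, and passing to the limit in Lemma 4.1 gives $\min(q-p)\ge|\lambda|/(2CH_2)$. ∎

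**Proof of Theorem 2.** By (2.3), $\omega_t<0$ for $t>0$.

If (a) holds, then $b\le\omega\le\omega_0$ by Lemma 2.1, which gives (b). If (b) holds, the flow exists for all time by Theorem 1 and converges pointwise by monotonicity, which gives (c). If (c) holds, then (a) holds with $b=p$.

Lemma 2.1 also gives $p\ge b$ for every inner barrier $b\le\omega_0$.

Apply Lemma 4.2 with $u\equiv p$ and $v=\omega$. It shows that $\lambda\ge0$ and $|y'+\lambda y|\le Cy^2$. If $\lambda>0$, then $(\log y)'\to-\lambda$, so $y$ is integrable, and therefore $\log y+\lambda t$ is bounded. If $\lambda=0$, then $(1/y)'\le C$, so $y\ge c/t$. The comparability in Lemma 4.2 now gives the stated rates. ∎

## 5. Proof of Theorem 3

We keep the conventions of Section 4. The main point is that a nonconvergent flow repels its ordered neighbours by a definite amount.

**Lemma 5.1.** There is $\delta>0$, depending only on $J$ and the geometry, with the following property. If $u<v$ are flows and $\limsup_{t\to\infty}\|v-u\|<\delta$, then $u$ converges smoothly to a MOTS.

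*Proof.* Let $w=v-u$, and choose $t_0\ge2$ such that $\|w\|<\delta$ for $t\ge t_0$. By Lemma 4.1, for these times,
$$|(\mathcal A-F'[u])w|\le C\|w\|_{C^2}^2\le C_*\delta\,w,$$
where $C_*$ is independent of $u$, $v$ and $\delta$.

Let $\psi$ solve $\psi_t=F'[u]\psi$ with $\psi(t_0)=w(t_0)$. The function $e^{C_*\delta(t-t_0)}w$ is a supersolution of this equation, so
$$0<\psi\le\delta\,e^{C_*\delta(t-t_0)}.\tag{5.1}$$

Let $\overline q(t)$ and $\underline q(t)$ be the maximum and minimum of $u_t/\psi$ at time $t$. Fix $t\ge t_0$. The functions $\overline q(t)\psi-u_t$ and $u_t-\underline q(t)\psi$ solve the same equation as $\psi$, and so remain nonnegative after time $t$. Hence $\overline q$ is nonincreasing and $\underline q$ is nondecreasing.

Apply Lemma 4.1 to $u_t-\underline q(t)\psi$ and to $\psi$ on $[t,t+1]$. This gives
$$\overline q(t+1)-\underline q(t)\le H_0^2\big(\underline q(t+1)-\underline q(t)\big),$$
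and consequently
$$(\overline q-\underline q)(t+1)\le(1-H_0^{-2})\,(\overline q-\underline q)(t).$$
Thus $\overline q-\underline q=O(e^{-\nu t})$, where $\nu=-\log(1-H_0^{-2})>0$. Choose $\delta=\nu/(2C_*)$.

If $u_t$ has a weak sign at some time, then $u$ is monotone from that time on, and so converges. Otherwise $\underline q<0<\overline q$ for all $t\ge t_0$. Then (5.1) gives
$$|u_t|\le(\overline q-\underline q)\,\psi=O(e^{-\nu t/2}),$$
and again $u$ converges. ∎

We use two classical results on order-preserving semiflows; see [Hi], [Sm, Chapter 1] or [EHS, Theorems 2 and 3]. Let $\Phi$ be a continuous order-preserving semiflow on a compact metric space with a closed partial order. Assume that whenever $x\le y$ and $x\ne y$, there are neighbourhoods $U\ni x$ and $U'\ni y$ with $\Phi_1U\le\Phi_1U'$. Write $\Omega(x)$ for the set of subsequential limits of $\Phi_tx$ as $t\to\infty$. Then:

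* **Nonordering.** No two distinct points of $\Omega(x)$ are ordered.
* **Limit set dichotomy.** If $x\le y$, then either $\Omega(x)=\Omega(y)$, or $p\le q$ for all $p\in\Omega(x)$ and $q\in\Omega(y)$.

**Proof of (a).** Let $X$ be the set of sections whose flows stay in $J$ and satisfy $|\nabla^mu|\le C_m$ for all $t\ge0$ and all $m\ge1$, with the constants of Theorem 1. Give $X$ the $C^\infty$ topology and the pointwise order.

By Arzelà–Ascoli and uniqueness, $X$ is compact and metrizable, and (1.1) defines a continuous semiflow on it. The strong maximum principle gives the neighbourhood property above. By Theorem 1, every flow with values in $J$ lies in $X$ from time $1$ on.

Disjoint sections are strictly ordered, since $S$ is connected. Let $u_1<\dots<u_r$ be nonconvergent flows from the family, with limit sets $\Omega_1,\dots,\Omega_r$. Lemma 5.1 gives $\limsup\|u_{j+1}-u_j\|\ge\delta$ for $j<r$. By Lemma 4.1 and compactness, there are therefore $p_j\in\Omega_j$ and $q_j\in\Omega_{j+1}$ with
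$$q_j\ge p_j+\delta/H_0 .$$
Nonordering implies $\Omega_j\ne\Omega_{j+1}$. By the dichotomy, every element of $\Omega_j$ then lies below every element of $\Omega_{j+1}$. For $j+2<r$ we obtain
$$p_{j+2}\ge q_j\ge p_j+\delta/H_0 .$$
All these functions take values in $J$, so $r\le3+2H_0|J|/\delta$. This proves the first assertion.

Now fix $z_0\in S$. To each member of the family whose flow converges to an unstable MOTS $p$, assign the interval $(p(z_0),\,p(z_0)+\epsilon(p))$. By Lemma 4.2, different members receive disjoint intervals. So there are at most countably many such members. ∎

**Proof of (b).** Lemma 2.1 keeps all these flows between the barriers, and hence in a fixed interval $J$. The set $\mathcal U=\{\omega:b_-<\omega<b_+\}$ is $C^0$-open by semicontinuity. It is nonempty, since local constants between the barriers can be glued by a partition of unity.

Take $\omega\in\mathcal U$, and let $u_\sigma$ be the flow from $\omega+\sigma$. By (a), every neighbourhood of $0$ contains an open interval of parameters $\sigma$ for which $u_\sigma$ converges to a MOTS $p_\sigma$. These limits are nondecreasing in $\sigma$. It suffices to find $\sigma_1<\sigma_2$ in this interval such that every flow starting strictly between $\omega+\sigma_1$ and $\omega+\sigma_2$ converges to a stable MOTS.

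If $p_{\sigma_1}=p_{\sigma_2}$ for some $\sigma_1<\sigma_2$, this follows from comparison and Lemma 4.2.

Otherwise $p_\sigma$ is strictly increasing in $\sigma$, by the strong maximum principle. We claim that it is also continuous in $\sigma$. By Theorem 1, $q=\lim_{\sigma'\downarrow\sigma}p_{\sigma'}$ is a smooth limit and a MOTS. If $q\ne p_\sigma$, then $q>p_\sigma$, so $u_\sigma(t_0)<q$ for some $t_0$. For $\sigma'>\sigma$ close to $\sigma$ we then have $u_{\sigma'}(t_0)<q$, and hence $p_{\sigma'}=q$. This contradicts strict monotonicity. Continuity from the left is proved in the same way.

By continuity and Lemma 4.2, every $p_\sigma$ is stable. Choose $\sigma_1<\sigma_2$ with $\|p_{\sigma_2}-p_{\sigma_1}\|<\delta$. By Lemma 5.1, any flow starting strictly between $\omega+\sigma_1$ and $\omega+\sigma_2$ converges to a MOTS $q$ with $p_{\sigma_1}\le q\le p_{\sigma_2}$. Let $\sigma\in[\sigma_1,\sigma_2]$ be the least parameter with $p_\sigma\ge q$. Then $p_\sigma$ touches $q$, so $q=p_\sigma$ by the strong maximum principle. Hence $q$ is stable. ∎

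**Proof of (c).** On $\mathbb R\times(0,\infty)\times\mathbb S^2$ consider the Lorentzian metric
$$g=-f(s)\,dv^2+2\,dv\,ds+s^2\big(d\vartheta^2+\sin^2\!\vartheta\,(d\phi-s\,dv)^2\big).$$
Let $\mathcal N=\{v=0\}$, with $k=\partial_s=\operatorname{grad}v$ past-directed. Then
$$\kappa=0,\qquad\gamma_s=s^2g_{\mathbb S^2},\qquad K=\gamma_s/s,\qquad \ell=\partial_v+s\,\partial_\phi+\tfrac f2\,\partial_s,\qquad\theta_s=f/s .$$
Since $k$ is a gradient, $\langle Dk,\cdot\rangle=\frac12\partial_sg$. This gives $\tau=-\frac12s^2\sin^2\!\vartheta\,d\phi$. By (2.1), the flow is
$$\omega_t+\partial_\phi\omega=\omega^{-1}\big(\Delta_{\mathbb S^2}\log\omega-f(\omega)\big).$$

Put $s_j=10^j$ for $j=1,\dots,m$. Choose a smooth $f$ with $f(1)<0<f(10^{m+1})$ and with $f(s)=-2\log(s/s_j)$ on each of the disjoint intervals $[s_j/e,\,es_j]$. First spherical harmonics satisfy $\Delta Y=-2Y$, so
$$\omega_j(t)=s_j\exp\big(\sin\vartheta\,\cos(\phi-t)\big)$$
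are $m$ pairwise disjoint, nonconstant periodic flows.

They lie between the outer trapped sphere $s=1$ and the outer untrapped sphere $s=10^{m+1}$. We have $\operatorname{tr}K=2/s>0$ and $\hat K=0$. The optical equations [RS, Lemma 3.2] then give $\operatorname{Ric}(k,k)=0$ and $\hat\alpha=0$. Thus the energy condition of [RS, Theorem 1.2] holds, with both sides zero. ∎

## 6. Proof of Corollary 4

Let $\omega_0$ be the initial section, and let $\omega_*$ be a section contained in $J^+(\mathcal B)$. The set $J^+(\mathcal B)$ is closed, and decreasing $s$ moves a point to the future. Therefore
$$b(z)=\max\{s:(s,z)\in J^+(\mathcal B)\}$$
is well defined and upper semicontinuous, and $\omega_*\le b<\omega_0$. By Theorem 2, it suffices to show that $b$ is an inner barrier.

Let $\phi\ge b$ be a section that touches $b$ at $z_0$, and put $x=(b(z_0),z_0)$. Since $I^+(\mathcal B)$ is open and $\phi\ge b$, the surface $\Sigma_\phi$ does not meet $I^+(\mathcal B)$. So there is a causal curve $\eta$ from $\mathcal B$ to $x$, but no timelike curve from $\mathcal B$ to $\Sigma_\phi$.

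By standard causality theory [ON, Chapter 10], $\eta$ is a null geodesic. It leaves $\partial\mathcal B$ in the outward null normal direction, has no focal point of $\partial\mathcal B$ before $x$, and meets $\Sigma_\phi$ orthogonally. It is not tangent to $k$ at $x$, since it would then contain points $(s,z_0)$ with $s>b(z_0)$. So we may normalize its tangent at $x$ to be $\ell_\phi$.

Let $x'$ be a point of $\eta$ shortly before $x$. Let $\mathcal H_1$ be the null hypersurface obtained by following the $\ell_\phi$-geodesics from $\Sigma_\phi$ to the past. Let $\mathcal H_2$ be generated by the outward null normal geodesics of $\partial\mathcal B$ near $\eta$. Both are smooth near $x'$, with the same tangent space $\dot\eta^\perp$ at $x'$.

The hypersurface $\mathcal H_1\subset J^-(\Sigma_\phi)$ does not meet $I^+(\mathcal H_2)\subset I^+(\mathcal B)$. So $\mathcal H_2$ lies locally on the future side of $\mathcal H_1$. Comparing second fundamental forms at the point of contact, as in [Ga], the expansions with respect to $\dot\eta$ satisfy
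$$\theta_{\mathcal H_1}(x')\le\theta_{\mathcal H_2}(x').$$
The right side is nonpositive, by the Raychaudhuri equation, the energy condition and the assumption on $\partial\mathcal B$. Letting $x'\to x$ gives $\theta[\phi](z_0)\le0$. ∎

## 7. Proof of Theorem 5

If $\omega_0$ is a MOTS or encloses a weakly outer trapped section, the flow converges to a MOTS by Theorem 2. Assume neither holds. By Theorem 2 the decreasing flow is not confined, so
$$\min_S\omega(t)\to0\quad\text{as }t\to T\le\infty .$$
We must show that the whole surface reaches the vertex. In this section $\nabla$, $\operatorname{div}$ and integrals refer to the round sphere.

**The equation near the vertex.** In normal coordinates at $o$, the dilated metrics $g_{\mu\nu}(sx)$ depend smoothly on $s\ge0$ and equal the Minkowski metric at $s=0$. Hence $s^{-2}\gamma_s$, $\tau$ and $s\theta_s$ extend smoothly to $s=0$, with values $g_{\mathbb S^n}$, $0$ and $n/2$. Also $K=\frac12\partial_s\gamma_s$, and $\kappa=0$ for small $s$.

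The tensor $\beta^{ij}=s^2\gamma^{ij}$ is therefore bounded and uniformly positive definite for $0<s\le\max\omega_0$. On this range (2.1) becomes
$$\omega^2\omega_t=\beta^{ij}\nabla_{ij}\omega+\frac{n-4}{2\omega}\,\beta(d\omega,d\omega)+O\big(|\nabla\omega|^2+\omega|\nabla\omega|+\omega\big).$$
Put $u=\log\omega$. The derivative of $z\mapsto\beta(\omega(z),z)$ is $O(\omega+\omega|\nabla u|)$. So for some constant $A>0$,
$$\omega\omega_t\ \ge\ \operatorname{div}(\beta\,du)+\tfrac{n-2}2\,\beta(du,du)-A\big(1+\omega\,\beta(du,du)\big).$$

Define
$$\Psi(s)=\int_0^sre^{-Ar}\,dr,\qquad U=\int_1^\omega e^{-Ar}\,\frac{dr}r .$$
Then $dU=e^{-A\omega}du$, and
$$\operatorname{div}(\beta\,dU)=e^{-A\omega}\big(\operatorname{div}(\beta\,du)-A\omega\,\beta(du,du)\big).$$
Multiplying the inequality for $\omega\omega_t$ by $e^{-A\omega}\le1$ gives
$$\partial_t\Psi(\omega)\ \ge\ \operatorname{div}(\beta\,dU)+\tfrac{n-2}2\,\beta(dU,dU)-A.\tag{7.1}$$

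**Step 1: $\omega(t)\to0$ in measure.** Since $\omega_t\le0$ and $n\ge2$, inequality (7.1) gives $\operatorname{div}(\beta\,dU)\le A$ at each time. Apply the elliptic weak Harnack inequality [GT, Theorem 8.18] to $Z=U-\min U\ge0$. On balls of a fixed small radius $r$ it gives
$$\int_{B_{2r}}Z\le C\big(1+\inf_{B_r}Z\big).$$
Chaining such balls from a minimum point gives $\int_SZ\le C$, uniformly in $t$. Since $\min U\to-\infty$, the measure of $\{\omega(t)\ge c\}$ tends to zero for every $c>0$. In particular, $\int_S\Psi(\omega(t))\to0$.

**Step 2: if $T<\infty$, then for all small balls**
$$\int_{B_r}\Psi(\omega(t))\le Cr^{n-2}(T-t).\tag{7.2}$$
This is a local mass estimate of the kind used for fast diffusion in [HP].

For $n=2$, integrating (7.1) over $S$ gives $\frac d{dt}\int_S\Psi(\omega)\ge-C$.

For $n\ge3$, take a cutoff $0\le\zeta\le1$ that equals $1$ on $B_r$, is supported in $B_{2r}$, and has $|\nabla\zeta|\le2/r$. Multiply (7.1) by $\zeta^2$, integrate by parts and use Young's inequality. This gives
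$$\frac d{dt}\int\zeta^2\Psi(\omega)\ge-\frac2{n-2}\int\beta(d\zeta,d\zeta)-A\int\zeta^2\ge-Cr^{n-2}.$$

In both cases, integrate from $t$ to $T$ and use Step 1 to obtain (7.2).

**Step 3: the maximum tends to zero.** Suppose instead that $\mu(t)=\max\omega(t)$ decreases to a limit $\mu_*>0$. The sets $\{\omega(t)\ge\mu_*\}$ are nonempty, compact and nested, so they have a common point $z_0$. Work in normal coordinates on $\mathbb S^n$ centred at $z_0$.

By (2.2) there is $\Lambda$ such that, wherever $\omega\ge\mu_*/2$,
$$\Lambda^{-1}\le(a^{ij})\le\Lambda,\qquad|\omega_t-a^{ij}\partial_{ij}\omega|\le\Lambda(1+|\partial\omega|^2).$$
Where $\omega<\mu_*/2$, redefine $a^{ij}$ to be its value at $s=\mu_*/2$.

Choose a smooth nondecreasing function $\zeta_0\ge0$ on $\mathbb R$ that vanishes exactly on $(-\infty,\mu_*/2]$, and put
$$\Xi(s)=\int_0^se^{\Lambda^2r}\zeta_0(r)\,dr .$$
Then $\Xi''\ge\Lambda^2\Xi'\ge0$. Hence, throughout the chart,
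$$(\partial_t-a^{ij}\partial_{ij})\,\Xi(\omega)\le\Lambda\,\Xi'(\omega)\le C' .$$
For any $t_0<T$, the function
$$W=\Xi(\mu(t_0))-\Xi(\omega)+C'(t-t_0)$$
is therefore a nonnegative supersolution for $t\ge t_0$. It satisfies $W\ge\Xi(\mu_*)>0$ wherever $\omega\le\mu_*/2$.

For small $\rho$, we now choose $R$ and $t_0$ so that $\omega\le\mu_*/2$ on at least half of the cylinder $Q^-$ in (WH).

* If $T<\infty$, take $t_0=T-4\rho^2$. By (7.2), at each time $t\ge t_0$ the set $\{\omega>\mu_*/2\}$ occupies a fraction at most $CR^{-2}/\Psi(\mu_*/2)$ of $B_{R\rho}$. Fix $R$ large, independently of $\rho$.
* If $T=\infty$, take $R=1$ and use Step 1 to choose a sufficiently large $t_0\ge1/\rho$.

In both cases $t_0\to T$ as $\rho\to0$, and the constants in (WH) do not depend on $\rho$. We bound $\inf_{Q^+}W$ by evaluating at $z_0$, where $\omega\ge\mu_*$. Then (WH) gives
$$2^{-1/\varepsilon}\,\Xi(\mu_*)\le C\big(\Xi(\mu(t_0))-\Xi(\mu_*)+4C'\rho^2\big).$$
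The right side tends to zero as $\rho\to0$, a contradiction. Thus $\mu(t)\to0$.

**Step 4: $T$ is finite.** Once $\mu$ is small, (2.1) gives $\omega_t\le-\theta_s\le-n/(4\mu)$ at each spatial maximum. So $\mu^2$ eventually decreases at rate at least $n/2$, which forces $T<\infty$. ∎
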